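\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\FPois}{\operatorname{FPois}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\HdR}{H_{\mathrm{dR}}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}

\begin{document}

\title[Morita equivalence with arbitrary classical limit]{Morita equivalence of formal Poisson structures with arbitrary classical limit}
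\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bursztyn, Ortiz and Waldmann classified formal Poisson structures $\pi=\pi_0+\lambda\pi_1+\cdots$ up to Morita equivalence when $\pi_0=0$. We remove this hypothesis. We show that Morita equivalence is an equivalence relation exactly on those $\pi$ for which $\pi_0$ is integrable and all cotangent spheres of $\pi_0$ deform. For fixed $\pi_0$, the Morita classes are determined by an action of the Picard group of $\pi_0$ on twisted formal deformations modulo $B$-fields. We also give a necessary and sufficient condition, in terms of areas of spheres, for deforming an equivalence bimodule with a prescribed formal symplectic form.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Poisson manifold can be studied through its symplectic realizations, much as an algebra is studied through its modules, and Xu's Morita equivalence \cite{Xu} compares Poisson manifolds from this point of view. Deformation quantization brings in more general objects, the formal Poisson structures $\pi=\pi_0+\lambda\pi_1+\cdots$, which parametrize star products \cite{Kon}. Bursztyn, Ortiz and Waldmann \cite{BOW} defined Morita equivalence for all of them, by formally deforming Xu's bimodules. Their main theorem treats the case $\pi_0=0$: two such structures are Morita equivalent precisely when they differ by a diffeomorphism, a formal diffeomorphism and a $B$-field.

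For $\pi_0\neq0$ they left open both the classification and the prior question of where Morita equivalence is an equivalence relation \cite[Sec.~2.3]{BOW}. This paper answers both questions, for every $\pi_0$.

\medskip
\noindent\textbf{Main results and outline of the paper.}
All manifolds are Hausdorff, bimodules included. The constructions of \cite{BOW}, which use global functions and horizontal lifts, need this, and we do not consider non-Hausdorff bimodules. Accordingly, as in \cite{BF}, we call $(P,\pi_0)$ \emph{integrable} if its source-simply-connected symplectic groupoid $\Sigma(P)$ is a Hausdorff Lie groupoid.

A \emph{cotangent sphere} of $\pi_0$ is a Lie algebroid morphism $T\Sph^2\to T^*P$. It \emph{extends} to $\pi$ if it is the zeroth order term of a formal solution of the same equations, with $\pi$ in place of $\pi_0$. Our first result identifies the domain of the theory.

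\begin{theorem}\label{thm:A}
For a formal Poisson structure $\pi$ on $P$, the following are equivalent:
\begin{itemize}
\item[(a)] $\pi$ is Morita equivalent to some formal Poisson structure;
\item[(b)] $\pi$ is Morita equivalent to itself;
\item[(c)] $\pi_0$ is integrable and all its cotangent spheres extend to $\pi$;
\item[(d)] $\pi_0$ is integrable and $\Sigma(P)$ deforms to a formal symplectic groupoid over $\pi$.
\end{itemize}
On the structures with these properties, Morita equivalence is an equivalence relation.
\end{theorem}

We call such $\pi$ \emph{integrable}. To classify them one has to admit formal Poisson structures $(\pi,H)$ twisted by a closed 3-form $H\in\lambda\Omega^3(P)[[\lambda]]$, in the sense of \cite{SW}; for these, integrability is defined by (c). Let $\cM(P,\pi_0)$ be the set of integrable twisted deformations of $\pi_0$, modulo formal diffeomorphisms and gauge transformations by 2-forms $B\in\lambda\Omega^2(P)[[\lambda]]$. Two untwisted structures have the same class exactly when they lie in one orbit of $\lambda\HdR^2(P)[[\lambda]]$ on the set $\FPois_{\pi_0}(P)$ of deformations of $\pi_0$ up to formal diffeomorphism. The main result is the following.

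\begin{theorem}\label{thm:B}
Every classical equivalence bimodule $S$ between $(P,\pi_0)$ and $(Q,\pi_0')$ induces a bijection
\[
S_*\colon\cM(Q,\pi_0')\longrightarrow\cM(P,\pi_0),
\]
which depends only on the isomorphism class of $S$, with $(S*S')_*=S_*S'_*$ and $\Sigma(P)_*=\id$. Formal Poisson structures $\pi$ on $P$ and $\pi'$ on $Q$ are Morita equivalent if and only if they are integrable and $[\pi]=S_*[\pi']$ for some $S$.

In particular, two integrable deformations of $\pi_0$ are Morita equivalent if and only if they lie in one orbit of the Picard group $\Pic(P,\pi_0)$ on $\cM(P,\pi_0)$. The elements of $\Pic(P,\pi_0)$ that admit a bisection act by diffeomorphisms and $B$-fields.
\end{theorem}

For $\pi_0=0$ every deformation is integrable and every self-equivalence has a bisection, so we recover \cite[Theorem~1.1]{BOW}. None of the new features of Theorem~\ref{thm:B} can be dropped. There are non-integrable deformations of integrable Poisson structures (Example~\ref{ex:1}). A single Morita class of deformations of $\pi_0$ can contain infinitely many classes modulo diffeomorphisms and $B$-fields (Example~\ref{ex:2}). Finally, $S_*$ can take an untwisted structure to one whose 3-form is not exact (Example~\ref{ex:3}).

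The same method solves \cite[Problem~1.2]{BOW}, which we state with the two legs interchanged. Given a classical equivalence bimodule
\begin{equation}\label{eq:S}
(P,\pi_0)\xleftarrow{\ J_0\ }(S,\omega_0)\xrightarrow{\ K_0\ }(Q,\pi_0'),
\end{equation}
each smooth map $\sigma$ from $\Sph^2$ to a fiber of $K_0$ determines a cotangent sphere $c(\sigma)$ of $\pi_0$.

\begin{theorem}\label{thm:C}
Let $\pi$ be a formal Poisson deformation of $\pi_0$ and $\omega$ a formal symplectic deformation of $\omega_0$. Then $J_0$, $K_0$ and $\pi_0'$ can be deformed so as to form, with $\pi$ and $\omega$, an equivalence bimodule if and only if every $c(\sigma)$ has an extension to $\pi$ of area $\int_{\Sph^2}\sigma^*\omega$. The resulting class in $\FPois_{\pi_0'}(Q)$ is unique.
\end{theorem}

Section~\ref{sec:2} sets up the twisted theory, and Section~\ref{sec:3} computes the relevant cohomology. In Section~\ref{sec:4} we deform bimodules order by order, as in \cite[Sec.~3]{BOW}. The obstruction groups no longer vanish, and the main point is to evaluate the obstructions on spheres. Section~\ref{sec:5} constructs the classifying action, and Section~\ref{sec:6} compares it with $B$-fields.

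Several ideas have precedents. Obstructions given by spheres come from the classical integrability problem \cite{AH,CF}. The infinitesimal deformation theory of symplectic groupoids is developed in \cite{CMS}, where it is compared with Poisson cohomology under 2-connectedness hypotheses. Closed 3-forms enter Morita theory in \cite{Xu04}. Actions of Picard groups on deformations of algebras, the model for Theorem~\ref{thm:B}, appear in \cite{BWa}.

\medskip
\noindent\textbf{Link with deformation quantization.}
Through $\pi\mapsto\lambda\pi$ and Kontsevich's theorem \cite{Kon}, $\FPois_{\pi_0}(P)$ parametrizes the star products quantizing $\pi_0$. Since $\tau_B(\lambda\pi)=\lambda\tau_{\lambda B}(\pi)$, the action of $\lambda\HdR^2(P)[[\lambda]]$ becomes the $B$-field action on star products studied in \cite{BDW}. Corollary~\ref{cor:H2} therefore shows that two Morita equivalent Poisson manifolds whose source fibers have no second cohomology have the same set of quantizations modulo $B$-fields.

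\section{Morita equivalence of twisted formal Poisson structures}\label{sec:2}

Zeroth order terms are always real. Coefficients of positive order lie in $\mathbb K=\RR$ or $\mathbb C$, and bundles are tacitly complexified in the second case. For a formal series $T$ we write $T_0$ for its classical limit and $[T]_k$ for the coefficient of $\lambda^k$. Congruence modulo $\lambda^k$ is denoted by $\equiv_k$.

\subsection{Preliminaries}
A \textbf{formal map} $\varphi\colon M\to N$ is a morphism of $\mathbb K[[\lambda]]$-algebras $\varphi^*\colon C^\infty(N)[[\lambda]]\to C^\infty(M)[[\lambda]]$ whose classical limit is the pullback by a smooth map $\varphi_0$. In coordinates it is a series $\varphi_0+\lambda\varphi_1+\cdots$, substituted into functions by Taylor's formula, so the usual calculus applies. A \textbf{formal diffeomorphism} is a formal map with $\varphi_0=\id$. A \textbf{formal subbundle} of $TM$ is a module of formal vector fields locally spanned by fields that are independent at $\lambda=0$. We use three elementary facts.

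\begin{itemize}
\item[(F1)] If $\varphi_0$ is a surjective submersion, then $\varphi=\varphi_0\circ\chi$ for a formal diffeomorphism $\chi$ \cite[Lemma~2.1]{BOW}. Replacing $\varphi$ by $\varphi_0$ in this way is called \emph{straightening}. It provides fiber products. If the fibers are connected, it also shows that functions and maps constant along $\ker T\varphi$ descend to $N$, as do forms $\Xi$ with $i_X\Xi=i_Xd\Xi=0$ for $X\in\ker T\varphi$.
\item[(F2)] Formal maps $u\equiv_m u'$, with $m\ge1$, differ in order $m$ by a section $Y$ of $u_0^*TN$. Every section occurs, and for a formal differential form $\Xi$,
\[
[u'^*\Xi-u^*\Xi]_m=d\,u_0^*(i_Y\Xi_0)+u_0^*(i_Yd\Xi_0).
\]
Arguing order by order, if $J_0$ is a submersion and $\phi_0=J_0u_0$, then $\phi=Ju$ for some $u$ deforming $u_0$. Such a lift can be changed in order $m$ by any section of $u_0^*\ker TJ_0$, with corrections in higher orders.
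\item[(F3)] Formal diffeomorphisms act trivially on de Rham cohomology. By Moser's argument, cohomologous formal symplectic forms with the same classical limit differ by a formal diffeomorphism. So do a formal Poisson structure and its gauge transform by an exact form $B\equiv_10$ (see \cite[Remark~2.2]{BOW}, \cite[Sec.~3]{BDW}).
\end{itemize}

\subsection{Morita equivalence of Poisson manifolds}\label{sec:classical}
A diagram \eqref{eq:S} is an \textbf{equivalence bimodule} if $\omega_0$ is symplectic, $J_0$ is Poisson, $K_0$ is anti-Poisson, both are complete surjective submersions with connected and simply connected fibers, and the two fibrations are symplectic orthogonals of each other.

We recall the following from \cite{Xu,CF,BW}; see also \cite[Sec.~2]{BF}. In this situation $\Sigma(P)$ and $\Sigma(Q)$ are Lie groupoids. The Hamiltonian vector fields of the two legs integrate to commuting actions on $S$, principal along the fibers of $K_0$ and $J_0$ respectively. In particular, the fibers of $K_0$ are diffeomorphic to source fibers of $\Sigma(P)$. Bimodules are composed by
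\[
S*S'=(S\times_QS')/\Sigma(Q),
\]
with the symplectic form whose pullback to $S\times_QS'$ is $\omega_0+\omega_0'$. Up to isomorphism, the unit is $\Sigma(P)$ with its target and source maps $\mathsf t,\mathsf s$. The inverse of $S$ is $\overline S$, obtained by exchanging the legs and changing the sign of $\omega_0$. The isomorphism classes of self-equivalences of $P$ form the group $\Pic(P,\pi_0)$.

A local section of $K_0$ over $U$ identifies $K_0^{-1}(U)$ with $\Sigma(P)\times_PU$, and a local section of $J_0$ over $U$ embeds $\mathsf s^{-1}(U)$ in $S\times_QS$. Hence $S$ is Hausdorff if and only if $\Sigma(P)$ is, and our convention is stable under composition.

\subsection{Morita equivalence in the formal setting}
For a formal bivector field $\pi$ we put $X_f=\pi^\sharp(df)$ and $\{f,g\}=X_fg$, and we let $\Jac(f,g,h)$ be the cyclic sum of $\{f,\{g,h\}\}$. A formal 2-form $\omega$ with $\omega_0$ symplectic defines such a bracket by $i_{X_f}\omega=df$, and Cartan's formulas give
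\begin{equation}\label{eq:cartan}
\Jac(f,g,h)=d\omega(X_f,X_g,X_h),\qquad i_{[X_f,X_g]}\omega=d\{f,g\}-d\omega(X_f,X_g,\cdot).
\end{equation}
A \textbf{twisted formal Poisson structure} is a pair $(\pi,H)$, with $H\in\lambda\Omega^3(P)[[\lambda]]$ closed, such that $\Jac(f,g,h)=H(X_f,X_g,X_h)$. Its cotangent Lie algebroid has anchor $\pi^\sharp$ and bracket $[df,dg]=d\{f,g\}-H(X_f,X_g,\cdot)$, see \cite{SW}. In coordinates,
\[
[dx^i,dx^j]=c^{ij}_l\,dx^l,\qquad c^{ij}_l=\partial_l\pi^{ij}-\pi^{im}\pi^{jn}H_{mnl}.
\]

\begin{definition}\label{def:bim}
A \textbf{formal equivalence bimodule} between $(P,\pi,H)$ and $(Q,\pi',H')$ is a deformation $(\omega,J,K)$ of an equivalence bimodule \eqref{eq:S} such that $d\omega=J^*H-K^*H'$ and
\[
\{J^*f,J^*f'\}=J^*\{f,f'\},\quad \{K^*g,K^*g'\}=-K^*\{g,g'\},\quad\{J^*f,K^*g\}=0.
\]
\end{definition}

For $H=H'=0$ this is the definition of \cite{BOW}, and $\pi,\pi'$ are then called \textbf{Morita equivalent}. The fields $X_{J^*f}$ span $\ker TK$ and the fields $X_{K^*g}$ span $\ker TJ$, since this holds at $\lambda=0$.

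A \textbf{cotangent sphere} of $(\pi,H)$ is a formal map $\phi\colon\Sph^2\to P$ together with a formal 1-form $a=a_i\,dx^i$ on $\Sph^2$, with values in $\phi^*T^*P$, satisfying the equations of a Lie algebroid morphism:
\begin{equation}\label{eq:sphere}
d\phi^j=\pi^{ij}a_i,\qquad R_l:=da_l+\tfrac12c^{ij}_l\,a_i\wedge a_j=0.
\end{equation}
These are also the field equations of the twisted Poisson sigma model \cite{KS}. The \textbf{area} of $(\phi,a)$ is $-\frac12\int_{\Sph^2}\pi^{ij}a_i\wedge a_j\in\mathbb K[[\lambda]]$. We call $(\pi,H)$ \textbf{integrable} if $\pi_0$ is integrable and each cotangent sphere of $\pi_0$ is the classical limit of one of $(\pi,H)$.

\subsection{Morita equivalence and $B$-fields}\label{sec:B}
Let $B\in\Omega^2(P)[[\lambda]]$, with $B_0$ closed and $\id+B_0^\flat\pi_0^\sharp$ invertible. The \textbf{gauge transformation} by $B$ is \cite{SW}
\[
\tau_B(\pi,H)=(\tau_B\pi,H+dB),\qquad(\tau_B\pi)^\sharp=\pi^\sharp(\id+B^\flat\pi^\sharp)^{-1}.
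\]
If $(\omega,J,K)$ is as in Definition~\ref{def:bim}, then $(\omega+J^*B,J,K)$ is a formal equivalence bimodule between $\tau_B(\pi,H)$ and $(\pi',H')$. At $\lambda=0$ this is shown in \cite{BR}. As in \cite[Theorem~2.9]{BOW}, the remaining conditions follow from
\[
i_{X_{J^*f}}(\omega+J^*B)=J^*\big((\id+B^\flat\pi^\sharp)df\big),\qquad i_{X_{K^*g}}J^*B=0.
\]
Symmetrically, $\omega-K^*B$ gauges the right leg. Either leg can also be composed with a diffeomorphism or a formal diffeomorphism.

Let $\cG(P)$ be the group of transformations $\chi_*\tau_B$, with $\chi$ a formal diffeomorphism and $B\equiv_10$. It is $\lambda$-adically complete, and $\cG(P)\times\cG(Q)$ acts on formal equivalence bimodules without changing their classical limits.

\section{Submersions with simply connected fibers}\label{sec:3}

In this section $K_0\colon S\to Q$ is any surjective submersion with connected and simply connected fibers, not necessarily locally trivial. We put $\cV=\ker TK_0$.

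\subsection{The cohomology controlling the problem}
For a vector bundle $E\to Q$, let $(\Omega^\bullet_\cV(E),d_\cV)$ be the complex of fiberwise forms with values in $K_0^*E$. A closed 0-form is a pullback. The next lemma is of a familiar type (compare \cite{AH,Cra}).

\begin{lemma}\label{lem:coh}
Every closed element of $\Omega^1_\cV(E)$ is exact. A closed element of $\Omega^2_\cV(E)$ is exact if its integral over every sphere in a fiber vanishes.
\end{lemma}

\begin{proof}
Since $d_\cV$ is $C^\infty(Q)$-linear, a partition of unity on $Q$ reduces us to the case in which $E$ is a trivial line bundle and $K_0$ has a section $s$. A submersion is trivial near any compact subset of a fiber. So a path or a homotopy of paths in a fiber extends smoothly to nearby fibers, with prescribed nearby boundary values. In particular, $S$ is covered by open sets $U_i$ carrying smooth families of fiberwise paths $\ell^i_z$ from $s(K_0z)$ to $z\in U_i$.

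For a closed 1-form, its integral along $\ell^i_z$ does not depend on $i$ and is a smooth primitive.

For a closed 2-form $\eta$, the homotopy formula applied to $\ell^i$ gives $\alpha_i$ on $U_i$ with $d_\cV\alpha_i=\eta$. For $z\in U_i\cap U_j$, let $f_{ij}(z)$ be the integral of $\eta$ over a homotopy with fixed endpoints between $\ell^i_z$ and $\ell^j_z$, inside the fiber. By hypothesis this does not depend on the homotopy. Hence $f_{ij}$ is smooth and $f_{ij}+f_{jl}=f_{il}$. With the appropriate orientation, Stokes' theorem gives $d_\cV f_{ij}=\alpha_i-\alpha_j$. Write $f_{ij}=f_i-f_j$ by a partition of unity. The forms $\alpha_i-d_\cV f_i$ glue to a primitive of $\eta$.
\end{proof}

We say that a form on $S$ \emph{vanishes on fibers} if its pullback to each fiber is zero.

\begin{lemma}\label{lem:leray}
\begin{itemize}
\item[(i)] If a 2-form $\beta$ vanishes on fibers and $d\beta$ is a pullback, then $\beta=d\alpha+K_0^*b$, where $\alpha$ vanishes on fibers.
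\item[(ii)] Let $\theta$ be a closed 3-form vanishing on fibers. For a sphere $\sigma$ in $K_0^{-1}(y)$ and a projectable vector field $W$, the period $\int\sigma^*(i_W\theta)$ depends only on the homology class of $\sigma$ in the fiber and on $TK_0(W)\in T_yQ$. If all periods vanish, then $\theta=d\beta+K_0^*\gamma$, where $\beta$ vanishes on fibers and $\gamma$ is closed.
\item[(iii)] The map $K_0^*\colon\HdR^2(Q)\to\HdR^2(S)$ is injective.
\end{itemize}
\end{lemma}

\begin{proof}
Let $F^p\Omega^n$ consist of the $n$-forms killed by contraction with any $n-p+1$ vertical vectors. Then $F^p\Omega^n/F^{p+1}\Omega^n=\Omega^{n-p}_\cV(\wedge^pT^*Q)$, and $d$ induces $\pm d_\cV$. A form in $F^n\Omega^n$ with differential in $F^{n+1}\Omega^{n+1}$ is a pullback.

In (i), the class of $\beta$ in $\Omega^1_\cV(T^*Q)$ is closed, hence exact. So $\beta-d\alpha\in F^2\Omega^2$ for some $\alpha\in F^1\Omega^1$, and this form is a pullback.

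In (ii), the class of $\theta$ in $\Omega^2_\cV(T^*Q)$ is closed, and its integrals over spheres are the periods. If they vanish, $\theta-d\beta_1\in F^2\Omega^3$ for some $\beta_1\in F^1\Omega^2$. The class of this form in $\Omega^1_\cV(\wedge^2T^*Q)$ is closed, hence exact. Thus $\theta-d\beta_1-d\beta_2\in F^3\Omega^3$ for some $\beta_2\in F^2\Omega^2$. Being closed, this form is a pullback.

In (iii), if $K_0^*b=d\alpha$, then $\alpha$ is fiberwise closed. After subtracting an exact form it lies in $F^1\Omega^1$, so it is a pullback.
\end{proof}

\subsection{Rigidity of the fibration}

\begin{lemma}\label{lem:rigid}
Let $\cF$ be a formal subbundle with $\cF_0=\cV$, and let $K$ be a deformation of $K_0$ with $TK(\cF)\equiv_k0$, where $k\ge1$. If $\cF$ is involutive modulo $\lambda^{k+1}$, there is $\widetilde K\equiv_kK$ with $T\widetilde K(\cF)\equiv_{k+1}0$. In particular, if $\cF$ is involutive, it is the vertical bundle of a deformation of $K_0$.
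\end{lemma}

\begin{proof}
Define $\nu\in\Omega^1_\cV(TQ)$ by $\langle\nu(X_0),dg\rangle=[X(K^*g)]_k$, for $X\in\cF$ and $g\in C^\infty(Q)$. For $X,Y\in\cF$, the bracket $[X,Y]$ lies in $\cF$ modulo $\lambda^{k+1}$. Applying it to $K^*g$ gives
\[
\nu([X_0,Y_0])=X_0\,\nu(Y_0)-Y_0\,\nu(X_0).
\]
So $\nu=d_\cV s$ by Lemma~\ref{lem:coh}, and we change $K$ in order $k$ by $-s$.
\end{proof}

\section{Deformation of equivalence bimodules}\label{sec:4}

We fix an equivalence bimodule \eqref{eq:S}, a twisted deformation $(\pi,H)$ of $\pi_0$ and a deformation $J$ of $J_0$. A deformation $\omega$ of $\omega_0$, not necessarily closed, is \textbf{adapted} if $\{J^*f,J^*g\}=J^*\{f,g\}$ for all $f,g$. This says that $\omega^{-1}$ projects to $\pi$. If it holds modulo $\lambda^m$, it can be achieved by changing $\omega$ in orders $\ge m$: straighten $J$ and subtract from $\omega^{-1}$ a horizontal lift of the error. In particular, adapted forms exist.

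For $\omega$ adapted, define $\hat\xi$ by $i_{\hat\xi}\omega=J^*\xi$, for $\xi\in\Omega^1(P)[[\lambda]]$. These fields span a formal subbundle $\cF$ with $\cF_0=\ker TK_0$. Put
\[
\Theta=d\omega-J^*H.
\]
By \eqref{eq:cartan},
\begin{equation}\label{eq:Theta}
\Theta(\hat\xi,\hat\eta,\hat\zeta)=0,\qquad i_{[\hat\xi,\hat\eta]}\omega=J^*[\xi,\eta]-\Theta(\hat\xi,\hat\eta,\cdot).
\end{equation}
Given coordinates $x^i$ on $P$, we also write $x^i$ and $\pi^{ij}$ for their pullbacks by $J$, and we put $X^i=\widehat{dx^i}$. Thus $X^ix^j=\pi^{ij}$. Cartan's formula gives, for any vector field $W$,
\begin{equation}\label{eq:LW}
i_{X^i}\Lie_W\omega=d(Wx^i)-i_{[W,X^i]}\omega.
\end{equation}

\subsection{Cotangent spheres and fibers}
The following identity links spheres to the obstructions.

\begin{lemma}\label{lem:identity}
Let $\omega$ be adapted and let $u\colon\Sph^2\to S$ be a formal map. Suppose that $\phi=Ju$ and $a$ satisfy the first equation in \eqref{eq:sphere}. Put $e=du-a_iX^i$, a globally defined 1-form on $\Sph^2$ with values in $u^*\ker TJ$. Then, for every vector field $W$ on $S$,
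\begin{equation}\label{eq:key}
d\big(\omega(e,W)\big)=u^*(i_W\Theta)-(Wx^l)R_l+a_i\wedge\omega([W,X^i],e)-e^*\Lie_W\omega.
\end{equation}
Here functions and tensors on $S$ are evaluated along $u$, and $(e^*\Xi)(v,v')=\Xi(e(v),e(v'))$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:mu}
\omega(e,W)=-u^*(i_W\omega)-(Wx^i)\,a_i,
\end{equation}
so that
\[
d\big(\omega(e,W)\big)=u^*(i_Wd\omega)-(Wx^l)\,da_l+a_i\wedge u^*d(Wx^i)-u^*\Lie_W\omega.
\]
We substitute $du=a_iX^i+e$ in each term. Since $TJ(e)=0$, the first three terms are
\begin{align*}
u^*(i_Wd\omega)&=u^*(i_W\Theta)+\tfrac12(J^*H)(X^i,X^j,W)\,a_i\wedge a_j,\\
-(Wx^l)\,da_l&=-(Wx^l)R_l+\tfrac12\big(W\pi^{ij}-(J^*H)(X^i,X^j,W)\big)a_i\wedge a_j,\\
a_i\wedge u^*d(Wx^i)&=(X^jWx^i)\,a_i\wedge a_j+a_i\wedge d(Wx^i)(e).
\end{align*}
By \eqref{eq:LW}, $(\Lie_W\omega)(X^i,X^j)=X^jWx^i+W\pi^{ij}-X^iWx^j$. Using \eqref{eq:LW} once more,
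\[
u^*\Lie_W\omega=\big(\tfrac12W\pi^{ij}+X^jWx^i\big)a_i\wedge a_j
+a_i\wedge\big(d(Wx^i)(e)-\omega([W,X^i],e)\big)+e^*\Lie_W\omega.
\]
Subtracting this from the sum of the other three terms gives \eqref{eq:key}.
\end{proof}

Suppose that $(\omega,J,K)$ is a formal equivalence bimodule and that $Ku$ is constant. Then $du=a_iX^i$ for a unique $a$. In \eqref{eq:key} we have $e=0$ and $u^*(i_W\Theta)=-u^*(i_WK^*H')=0$, so $R_l=0$. Thus $(Ju,a)$ is a cotangent sphere. Since $\omega(X^i,X^j)=-\pi^{ij}$, its area is $\int u^*\omega$.

In the undeformed case, this construction defines the cotangent sphere $c(\sigma)$ of a sphere $\sigma$ in a fiber of $K_0$. Every cotangent sphere of $\pi_0$ arises in this way. Indeed, $\Sph^2$ is simply connected, so the cotangent sphere integrates to a groupoid morphism $g\colon\Sph^2\times\Sph^2\to\Sigma(P)$. We then take $\sigma(p)=g(p,p_0)\cdot z$, with $z\in S$ over the image of $p_0$.

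\begin{corollary}\label{cor:nec}
Both ends of a formal equivalence bimodule are integrable.
\end{corollary}

\begin{proof}
Straighten $K$. The construction above, applied to $u=\sigma$, extends $c(\sigma)$. The other end is symmetric.
\end{proof}

\subsection{Existence of deformations}
For $1\le k\le\infty$, a \textbf{solution of order $k$} consists of an adapted $\omega$, a deformation $K$ of $K_0$ and a closed form $H'\in\lambda\Omega^3(Q)[[\lambda]]$ such that
\[
TK(\cF)\equiv_k0,\qquad\Theta+K^*H'\equiv_k0.
\]
For finite $k$, its \textbf{obstruction} is the closed 3-form $\theta=[\Theta+K^*H']_k$. Since $H'\equiv_10$, we have
\begin{equation}\label{eq:gain}
i_{\hat\xi}K^*H'\equiv_{k+1}0.
\end{equation}
Together with \eqref{eq:Theta}, this shows that $\theta$ vanishes on the fibers of $K_0$.

\begin{lemma}\label{lem:lift}
Take a solution of order $k$, a sphere $\sigma$ in $K_0^{-1}(y)$ and an extension $(\phi,a)$ of $c(\sigma)$. Then $\sigma$ has a deformation $u$ with $Ju=\phi$ and $du\equiv_ka_iX^i$. If $k$ is finite, the periods of $\theta$ on $\sigma$ vanish.
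\end{lemma}

\begin{proof}
By (F2), choose $u$ with $u_0=\sigma$ and $Ju=\phi$. Then $e\equiv_10$. Suppose that $e\equiv_m0$, with $1\le m\le k$ and $m$ finite. Let $W$ range over the $K_0$-projectable vector fields, and let $w\in T_yQ$ be the projection of $W$ at $y$. The form $[e]_m$ takes values in $\ker TJ_0$, the symplectic orthogonal of $\ker TK_0$. Hence
\[
\omega_0([e]_m,W)=\langle\epsilon,w\rangle
\]
for a 1-form $\epsilon$ on $\Sph^2$ with values in the fixed vector space $T_y^*Q$, and $\epsilon$ determines $[e]_m$.

Consider \eqref{eq:key} in order $m$, with $R_l=0$. The last term is of order at least $2m$. The preceding one does not contribute, because $[W,X^i_0]$ lies in $\ker TK_0$. Also $TK(du)\equiv_m0$, so $u^*(i_WK^*H')\equiv_{m+1}0$. We obtain
\[
\langle d\epsilon,w\rangle=\begin{cases}0&\text{if }m<k,\\ \sigma^*(i_W\theta)&\text{if }m=k.\end{cases}
\]
If $m=k$, Stokes' theorem shows that the periods vanish.

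If $m<k$, then $\epsilon=dg$ for some $g\colon\Sph^2\to T_y^*Q$. Let $Y$ be the section of $\sigma^*\ker TJ_0$ with $\omega_0(Y,W)=-\langle g,w\rangle$. Change $u$ in order $m$ by $Y$, keeping $\phi$ and $a$ fixed. By \eqref{eq:mu} and (F2), the coefficient $[\omega(e,W)]_m$ changes by the following expression, evaluated at $\lambda=0$:
\[
d\big(\omega(Y,W)\big)+a_i\big((\Lie_W\omega)(X^i,Y)-Y(Wx^i)\big).
\]
By \eqref{eq:LW} the second summand is $-a_i\,\omega_0([W,X_0^i],Y)$, which vanishes by orthogonality. So the change is $-\langle\epsilon,w\rangle$, and the new lift has $e\equiv_{m+1}0$. We conclude by induction on $m$. For $k=\infty$ the successive changes converge $\lambda$-adically.
\end{proof}

\begin{proposition}[\textbf{Existence}]\label{prop:exist}
Suppose that, for every $y\in Q$, the spheres $\sigma$ for which $c(\sigma)$ extends to $(\pi,H)$ span $H_2(K_0^{-1}(y);\RR)$. Then \eqref{eq:S} deforms to a formal equivalence bimodule between $(\pi,H)$ and some $(\pi',H')$. The hypothesis holds whenever $(\pi,H)$ is integrable.
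\end{proposition}

\begin{proof}
The last assertion follows from the Hurewicz theorem. Any adapted $\omega$, with $K=K_0$ and $H'=0$, is a solution of order 1.

Take a solution of order $k$. By Lemmas~\ref{lem:lift} and~\ref{lem:leray}(ii), its obstruction is $\theta=d\beta+K_0^*\gamma$, with $\beta$ vanishing on fibers and $\gamma$ closed. The inverse of $\omega-\lambda^k\beta$, evaluated on $J^*\xi$ and $J^*\eta$, differs from that of $\omega$ in order $k$ by $\pm\beta(\hat\xi_0,\hat\eta_0)=0$. So $\omega-\lambda^k\beta$ becomes adapted after a correction in orders $>k$. Replace $\omega$ by this corrected form and $H'$ by $H'-\lambda^k\gamma$. Then $TK(\cF)\equiv_k0$ still holds, and now
\[
\Theta+K^*H'\equiv_{k+1}0.
\]
By \eqref{eq:gain}, $i_{\hat\xi}\Theta\equiv_{k+1}0$. By \eqref{eq:Theta}, $\cF$ is then involutive modulo $\lambda^{k+1}$. Lemma~\ref{lem:rigid} lets us change $K$ in orders $\ge k$ so that $TK(\cF)\equiv_{k+1}0$. This changes $K^*H'$ only in orders $>k$, so we have a solution of order $k+1$.

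All changes at this step are of order at least $k$. In the limit we obtain $\cF=\ker TK$ and $d\omega=J^*H-K^*H'$.

It remains to find $\pi'$, for which we use Libermann's classical argument. We have $\{J^*f,K^*g\}=0$, so $X_{K^*g}\in\ker TJ$. By \eqref{eq:cartan},
\[
\{J^*f,\{K^*g,K^*g'\}\}=(J^*H-K^*H')(X_{J^*f},X_{K^*g},X_{K^*g'})=0.
\]
Thus $\{K^*g,K^*g'\}$ is constant along $\ker TK$. It therefore equals $-K^*\pi'(dg,dg')$ for a formal bivector field $\pi'$ deforming $\pi_0'$. The first identity in \eqref{eq:cartan}, applied to three functions pulled back by $K$, shows that $(\pi',H')$ is twisted Poisson.
\end{proof}

\subsection{Uniqueness of deformations}

\begin{proposition}[\textbf{Uniqueness}]\label{prop:unique}
Two formal equivalence bimodules deforming \eqref{eq:S}, with the same left end $(\pi,H)$, differ by a formal diffeomorphism of $S$ and the action of an element of $\cG(Q)$.
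\end{proposition}

\begin{proof}
Straighten both left legs. Suppose that the remaining data $(\omega,K,H')$ and $(\widetilde\omega,\widetilde K,\widetilde H')$ agree modulo $\lambda^k$, as they do for $k=1$. Put $\beta=[\widetilde\omega-\omega]_k$. Since both forms are adapted, $\beta$ vanishes on the fibers of $K_0$. Since $H'\equiv_10$, we have $d\beta=-K_0^*[\widetilde H'-H']_k$.

By Lemma~\ref{lem:leray}(i), $\beta=d\alpha+K_0^*b$, with $\alpha$ vanishing on fibers. So $\alpha=i_Y\omega_0$ for a vector field $Y$ in $\ker TJ_0$. Gauge the right leg of the second bimodule by $\lambda^kb$ and apply $\exp(-\lambda^k\Lie_Y)$. This preserves $J_0$ and achieves $\widetilde\omega\equiv_{k+1}\omega$.

The fields $\hat\xi$ of the two bimodules now agree modulo $\lambda^{k+1}$. Hence the difference between $\widetilde K$ and $K$ in order $k$ is a $d_\cV$-closed section of $K_0^*TQ$, that is, a vector field on $Q$. Composing $\widetilde K$ with a formal diffeomorphism $\equiv_k\id$ of $Q$, we get $\widetilde K\equiv_{k+1}K$. Then $\widetilde H'\equiv_{k+1}H'$, since $K^*H'=J_0^*H-d\omega$.

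The successive transformations converge $\lambda$-adically. In the limit the data agree, and they determine $\pi'$.
\end{proof}

\subsection{Prescribing the symplectic form}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Suppose that $(\omega,J,K)$ is a solution, and write $K=K_0\circ\chi$. The formal sphere $u=\chi^{-1}\circ\sigma$ lies in a fiber of $K$. It gives an extension of $c(\sigma)$ of area $\int u^*\omega$, and this equals $\int\sigma^*\omega$ by (F3).

Conversely, assume the condition. Proposition~\ref{prop:exist} gives a formal equivalence bimodule between $(\pi,0)$ and some $(\pi',H')$. Straightening its right leg, we write it as $(\widetilde\omega,J,K_0)$, so that $d\widetilde\omega=-K_0^*H'$.

We claim that any extension $(\phi,a)$ of $c(\sigma)$ has area $\int\sigma^*\widetilde\omega$. Lemma~\ref{lem:lift} with $k=\infty$ gives a deformation $u$ of $\sigma$ with $du=a_iX^i$. Thus $K_0u$ is constant and the area is $\int u^*\widetilde\omega$. Replacing $\lambda$ by $s\lambda$ in $u$ gives a formal homotopy $\Sph^2\times[0,1]\to S$ from $\sigma$ to $u$, whose composition with $K_0$ depends only on $s$. This homotopy pulls $d\widetilde\omega$ back to zero, and Stokes' theorem proves the claim.

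It follows that $\widetilde\omega-\omega$ is fiberwise closed and integrates to zero over all spheres in fibers. We apply Lemma~\ref{lem:coh} and then Lemma~\ref{lem:leray}(i) to each coefficient, and find
\[
\widetilde\omega-\omega=d\alpha+K_0^*B,\qquad\alpha\equiv_10,\quad B\equiv_10.
\]
After gauging the right leg by $B$, the 2-form is $\omega+d\alpha$. It is closed, so the right end is now untwisted. By (F3), a formal diffeomorphism takes it to $\omega$.

Finally, two solutions differ as in Proposition~\ref{prop:unique}. The $B$-field involved is closed, and its pullback is exact because both solutions have the form $\omega$. It is exact by Lemma~\ref{lem:leray}(iii), so the two right ends are equivalent by (F3).
\end{proof}

\section{The classifying action}\label{sec:5}

\subsection{Composition of bimodules}

\begin{proposition}\label{prop:comp}
Let $(S,\omega,J,K)$ be a formal equivalence bimodule between $(\pi^1,H^1)$ and $(\pi^2,H^2)$, and let $(S',\omega',J',K')$ be one between $(\pi^2,H^2)$ and $(\pi^3,H^3)$. Then the classical product $S*S'$ deforms to a formal equivalence bimodule between $(\pi^1,H^1)$ and $(\pi^3,H^3)$.
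\end{proposition}

\begin{proof}
Let $Q$ be the middle manifold, and straighten $K$ and $J'$. On $N=S\times_QS'$, the form $\Omega=\omega+\omega'$ satisfies $d\Omega=J^*H^1-K'^*H^3$. The vector fields
\[
Y_g=(-X_{K^*g},X_{J'^*g}),\qquad g\in C^\infty(Q),
\]
are tangent to $N$, lie in $\ker TJ\cap\ker TK'$, and satisfy $i_{Y_g}\Omega=0$. They span a formal subbundle $\mathcal D$. Its classical limit $\ker\Omega_0$ is the vertical bundle of the quotient map $q_0\colon N\to S*S'$. Comparing order by order, we get $\ker\Omega=\mathcal D$. Since also $i_{Y_g}d\Omega=0$, this subbundle is involutive.

The fibers of $q_0$ are diffeomorphic to source fibers of $\Sigma(Q)$, so they are connected and simply connected. By Lemma~\ref{lem:rigid}, $\mathcal D=\ker Tq$ for a deformation $q$ of $q_0$. By (F1), the form $\Omega$ and the maps $J$ and $K'$ descend along $q$.

The fields $(X_{J^*f},0)$ and $(0,X_{K'^*h})$ are tangent to $N$, and their contractions with $\Omega$ are $dJ^*f$ and $dK'^*h$. They therefore project to the Hamiltonian vector fields of the descended functions. The three bracket relations of Definition~\ref{def:bim} follow from those on $S$ and $S'$.
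\end{proof}

\subsection{Construction of the action}
By Proposition~\ref{prop:exist} and Corollary~\ref{cor:nec}, a twisted structure is integrable exactly when it is an end of a formal equivalence bimodule. So $\cG(P)$ preserves integrability, by Section~\ref{sec:B}, and $\cM(P,\pi_0)$ is the set of its orbits on integrable twisted deformations of $\pi_0$.

\begin{theorem}\label{thm:action}
For each equivalence bimodule \eqref{eq:S} there is a unique bijection $S_*\colon\cM(Q,\pi_0')\to\cM(P,\pi_0)$ with the following property: $S$ deforms to a formal equivalence bimodule between $(\pi,H)$ and $(\pi',H')$ if and only if both are integrable and $[\pi,H]=S_*[\pi',H']$. It depends only on the isomorphism class of $S$. Moreover, $(S*S')_*=S_*S'_*$ and $\Sigma(P)_*=\id$.
\end{theorem}

\begin{proof}
Call two twisted structures \emph{related} if they are the ends of a deformation of $S$. By Corollary~\ref{cor:nec} they are then integrable. By Section~\ref{sec:B}, being related depends only on their classes. By Propositions~\ref{prop:exist} and~\ref{prop:unique}, each class on $P$ is related to exactly one class on $Q$. The same propositions, applied to $\overline S$, give the converse. So the relation is the graph of a bijection, and it is clearly unchanged under isomorphisms of $S$.

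Proposition~\ref{prop:comp} gives $(S*S')_*=S_*S'_*$. Since $\Sigma(P)*\Sigma(P)\cong\Sigma(P)$, the bijection $\Sigma(P)_*$ is idempotent, so it is the identity.
\end{proof}

This proves Theorem~\ref{thm:B}, except for its last sentence, which is Proposition~\ref{prop:bis} below.

By a \textbf{formal symplectic groupoid} over $\pi$ we mean a deformation of the structure maps and symplectic form of the whole of $\Sigma(P)$, such that the groupoid axioms hold, the form is closed and multiplicative, and the target and source make it a self-equivalence of $\pi$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The implications (d)$\Rightarrow$(b)$\Rightarrow$(a) are immediate, and (a)$\Rightarrow$(c) is Corollary~\ref{cor:nec}. The identity $\Sigma(P)_*=\id$ gives (c)$\Rightarrow$(b). Morita equivalence is symmetric by passing to $\overline S$, and transitive by Proposition~\ref{prop:comp}.

To prove (b)$\Rightarrow$(d), take a formal self-equivalence $(S,\omega,J,K)$, with $K$ straightened. Form $G=S*\overline S$, with quotient map $q\colon S\times_PS\to G$, the fiber product being taken along $K$. Its classical limit is the gauge groupoid of $S$, which is $\Sigma(P)$. The subbundle $\ker Tq$ is spanned by the diagonal fields $(X_{K^*g},X_{K^*g})$. Consider
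\[
\mu\colon S\times_PS\times_PS\to G\times_PG,\qquad\mu(z_1,z_2,z_3)=\big(q(z_1,z_2),q(z_2,z_3)\big).
\]
Its classical limit is a surjective submersion whose fibers are the orbits of the diagonal right action. So $\ker T\mu$ is also spanned by the diagonal fields, and $q(z_1,z_3)$ descends along $\mu$ to a multiplication. Likewise $q(z,z)$ descends along $J$ to a unit, and $q(z_2,z_1)$ descends along $q$ to an inversion.

The axioms can be checked after pulling back to iterated fiber products of $S$. There they become the axioms of the groupoid $S\times_PS\rightrightarrows S$. The symplectic form of $G$ pulls back to $\mathrm{pr}_1^*\omega-\mathrm{pr}_2^*\omega$, which is multiplicative.
\end{proof}

\section{The classifying action and $B$-fields}\label{sec:6}

\subsection{Bimodules with a bisection}
A \emph{bisection} of a self-equivalence of $(P,\pi_0)$ is a submanifold that both legs map diffeomorphically onto $P$. By \cite[Theorem~1.1]{BF}, the self-equivalences with a bisection are, up to isomorphism, exactly the bimodules
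\[
\Sigma_{\psi,B_0}=\big(\Sigma(P),\ \omega_0+\mathsf t^*B_0,\ \psi\circ\mathsf t,\ \mathsf s\big),
\]
where $\psi$ is a diffeomorphism, $B_0$ is a closed 2-form and $\psi_*\tau_{B_0}\pi_0=\pi_0$.

\begin{proposition}\label{prop:bis}
We have $(\Sigma_{\psi,B_0})_*[\pi,H]=[\psi_*\tau_{B_0}\pi,\psi_*H]$. Consequently, for integrable formal Poisson deformations $\pi,\pi'$ of $\pi_0$, the following are equivalent:
\begin{itemize}
\item[(i)] they are Morita equivalent through a bimodule whose classical limit has a bisection;
\item[(ii)] $\pi$ is equivalent to $\psi_*\tau_B\pi'$, for a diffeomorphism $\psi$ and a closed $B\in\Omega^2(P)[[\lambda]]$.
\end{itemize}
\end{proposition}

\begin{proof}
Since $\Sigma(P)_*=\id$, the bimodule $\Sigma(P)$ deforms to a self-equivalence of $(\pi,H)$. Gauging its left leg by $B_0$ and composing that leg with $\psi$ gives the formula. Two untwisted structures have the same class exactly when they differ by a formal diffeomorphism and a closed $b\equiv_10$. Since $\tau_b\psi_*\tau_{B_0}=\psi_*\tau_{B_0+\psi^*b}$, the equivalence follows from Theorem~\ref{thm:action}.
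\end{proof}

A class $[\pi,H]$ contains an untwisted structure exactly when $H$ is exact. Under a topological hypothesis, both the sphere condition and the twist disappear from the classification.

\begin{corollary}\label{cor:H2}
Let $\pi_0$ be integrable, and suppose that the source fibers of $\Sigma(P)$ have $\HdR^2=0$. Then every formal Poisson deformation of $\pi_0$ is integrable. The group $\Pic(P,\pi_0)$ acts on
\[
\FPois_{\pi_0}(P)\big/\lambda\HdR^2(P)[[\lambda]],
\]
and its orbits are the Morita classes. An equivalence bimodule between two Poisson manifolds satisfying the hypothesis induces a bijection between the two quotient sets.
\end{corollary}

\begin{proof}
For any bimodule \eqref{eq:S}, the spanning hypothesis of Proposition~\ref{prop:exist} is vacuous. So every $\pi$ is integrable. By the claim in the proof of Theorem~\ref{thm:C}, all areas are integrals of fiberwise closed forms over spheres in fibers, so they vanish. The integrals of $\omega_0$ over these spheres vanish too. Theorem~\ref{thm:C} with $\omega=\omega_0$ now shows that $S_*^{-1}$ takes untwisted classes to untwisted classes. Apply this to $S$ and $\overline S$.
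\end{proof}

The corollary covers the linear Poisson structure on the dual of any Lie algebra, since simply connected Lie groups have $\HdR^2=0$. It also covers $\pi_0=0$. In that case every self-equivalence is some $\Sigma_{\psi,B_0}$ \cite[Sec.~6.2]{BW}, and Proposition~\ref{prop:bis} gives the theorem of \cite{BOW} (with $B_0$ real, as in Xu's definition).

\subsection{Examples}

\begin{example}[Integrability can fail in any order]\label{ex:1}
Let $\pi_0$ be the inverse of the area form of $\Sph^2$, regarded as a Poisson structure on $P=\Sph^2\times\RR$. It is integrated by $\Sph^2\times\Sph^2\times T^*\RR$. Let $t$ be the coordinate on $\RR$, and put $\pi=(1+\lambda^kt)\pi_0$, with $k\ge1$. Consider a cotangent sphere of $\pi_0$ covering the inclusion of a leaf. For an extension $(\phi,a)$, the $dt$-component $a_t$ is a global 1-form on $\Sph^2$, and \eqref{eq:sphere} gives
\[
da_t=-\tfrac12\lambda^k\pi_0^{ij}a_i\wedge a_j.
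\]
In order $k$, the right side integrates to the area of $\Sph^2$, which contradicts Stokes' theorem. So $\pi$ is not Morita equivalent to any formal Poisson structure, although $\pi\equiv_k\pi_0$.
\end{example}

\begin{example}[Diffeomorphisms and $B$-fields do not suffice]\label{ex:2}
Let $(M,\omega_M)$ be a connected symplectic manifold with fundamental group $\Gamma$, and let $P=M\times\RR/\mathbb Z$, with circle coordinate $t$. For a closed 1-form $\alpha$ on $M$, let $\pi_\alpha$ be the lift of $\omega_M^{-1}$ to the involutive subbundle $\ker(dt-\lambda\alpha)$. These formal Poisson structures all have the same classical limit.

Let $\varphi\in\operatorname{Aut}(\Gamma)$, and suppose that $[\alpha]=[\alpha']\circ\varphi$ in $\operatorname{Hom}(\Gamma,\RR)$. Put $N=(\widetilde M\times\widetilde M)/\Gamma$, where $\gamma$ acts by $(\gamma,\varphi(\gamma))$. With its projections $p_1,p_2$, this is a self-equivalence of $M$ \cite{BW}, and $p_1^*\alpha-p_2^*\alpha'=df$ for some function $f$. On $N\times T^*(\RR/\mathbb Z)$, with fiber coordinate $r$, set
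\[
\vartheta=dt-\lambda p_1^*\alpha=d(t-\lambda f)-\lambda p_2^*\alpha',\qquad\omega=p_1^*\omega_M-p_2^*\omega_M+\vartheta\wedge dr,
\]
and let $J=(p_1,t)$ and $K=(p_2,t-\lambda f)$. The two expressions for $\vartheta$ show that $\omega^{-1}$ projects to $\pi_\alpha$ along $J$ and to $-\pi_{\alpha'}$ along $K$. They also show that $\vartheta$ vanishes on $\ker TJ$ and $\ker TK$, so these subbundles are orthogonal. Thus $\pi_\alpha$ and $\pi_{\alpha'}$ are Morita equivalent.

Now suppose that they are related by diffeomorphisms, formal diffeomorphisms and $B$-fields, and that $[\alpha]\neq0$. A $B$-field does not change $\ker\pi^\sharp$. So a formal deformation $\Psi$ of a diffeomorphism pulls $dt-\lambda\alpha'$ back to a multiple of $dt-\lambda\alpha$. In order zero this gives $\Psi_0(m,t)=(\psi_t(m),\kappa(t))$. In order one, restricting to $M\times\{t\}$, it gives $\psi_t^*[\alpha']=\kappa'(t)[\alpha]$. The left side does not depend on $t$, so $\kappa'=\pm1$ and $[\alpha]=\pm\psi_0^*[\alpha']$.

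Take for $M$ a sphere with three punctures. Its diffeomorphisms permute the ends, so they act on $\HdR^1(M)=\RR^2$ through a finite group. On the other hand, $\operatorname{Aut}(\Gamma)$ acts through all of $GL_2(\mathbb Z)$. Hence, for $[\alpha]\neq0$, the Morita class of $\pi_\alpha$ contains infinitely many classes modulo diffeomorphisms and $B$-fields.

For a compact example, take $M=T^2\times Y$, with $Y$ a one-point symplectic blow-up of $T^2\times\Sph^2$. An automorphism of $\Gamma=\mathbb Z^4$ exchanges $\HdR^1(T^2)$ and $\HdR^1(Y)$. No diffeomorphism takes a nonzero class of the first kind to one of the second, because multiplication by them on $\HdR^2(M)$ has kernels of dimensions 3 and 4 respectively.
\end{example}

\begin{example}[Twisting is unavoidable]\label{ex:3}
Let $g\colon\RR^4\to\RR^3\subset\Sph^3$ be a linear projection followed by a chart, and put
\[
P=\{(x,v)\in\Sph^3\times\RR^4\mid x\neq g(v)\},\qquad p(x,v)=x.
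\]
The fibers of $p$ are $\RR^4$ or $\RR^4$ minus a line, so they are connected and simply connected. Using the group structure of $\Sph^3$, the map $p$ is homotopic to $xg(v)^{-1}$, which misses the identity. Hence $p^*h=d\beta$ for some 2-form $\beta$, where $h$ is a volume form of $\Sph^3$.

Let $\omega_{\mathrm{st}}$ be the standard symplectic form of $\RR^4$. The form $\omega_{\mathrm{st}}+\lambda\beta$ is fiberwise closed, so its fiberwise inverse is an untwisted formal Poisson structure $\pi$ on $P$. Consider
\[
S=P\times_{\Sph^3}T^*\Sph^3,\qquad\omega=\omega_{\mathrm{st}}+\lambda\beta+\omega_{\mathrm{can}},
\]
with $J$ the projection to $P$ and $K=p\circ J$. At $\lambda=0$ this is an equivalence bimodule between $(P,\pi_0)$ and $(\Sph^3,0)$. The fields $X_{K^*f}$ are translations along the cotangent fibers. It follows that each $X_{J^*f}$ is tangent to the fibers of $K$ and projects to $\pi^\sharp(df)$. Since $d\omega=\lambda K^*h$, we get
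\[
[\pi,0]=S_*[0,-\lambda h].
\]
Thus $\pi$ is integrable, and the corresponding class on $\Sph^3$ contains no untwisted structure. The group $\Pic(\Sph^3,0)$ acts by diffeomorphisms and closed $B$-fields, which cannot make $h$ exact. By Theorem~\ref{thm:B}, $\pi$ is not Morita equivalent to any formal Poisson deformation of $(\Sph^3,0)$, although $(P,\pi_0)$ is Morita equivalent to $(\Sph^3,0)$.
\end{example}

\end{document}
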